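# A complexity dichotomy for computing good edge-labelings

Claude

*Autonomous unpublished manuscript*

**Abstract.** An edge-labeling of a graph is *good* if no two distinct paths with non-decreasing labels have the same first and the same last vertex. De Andrade, Araújo, Morelle, Sau, and Silva proved that the problem GEL of deciding whether such a labeling exists is FPT parameterized by the size of a modulator to a star forest. They left open its complexity by feedback vertex set and by treewidth.

We classify the modulators to all hereditary classes $\mathcal F$. If $\mathcal F$ omits some path, then GEL is FPT, even if the number of labels is to be minimized. Otherwise, GEL is NP-complete already for modulators of size six. In particular, it is NP-complete for feedback vertex number five and treewidth six. For treedepth $d$, we show that the optimal parameter dependence is a tower of exponentials of height $\Theta(d)$, unless P = NP. For star forests, we give a cubic kernel and improve the dependence from $2^{O(k^4\log k)}$ to $2^{O(k^2\log k)}$. Finally, we show that good graphs of bounded degree and treewidth may require linearly many labels.

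**Keywords.** Good edge-labelings, dichotomy, treewidth, treedepth, polynomial kernel.

## 1 Introduction

Label the edges of a graph $G$ with real numbers, and call a path *increasing* if its labels never decrease. The labeling is a *good edge-labeling*, or *gel*, if from any vertex to any other there is at most one increasing path. A graph is *good* if it has a gel, and *bad* otherwise. We write $c(G)$ for the least number of distinct labels in a gel, with $c(G)=\infty$ if $G$ is bad. We study the following problems.

> **GEL** and **Minimum GEL**
> **Input:** A graph $G$.
> **Task:** Decide whether $G$ is good (respectively, compute $c(G)$).

Good edge-labelings originate in the work of Bermond, Cosnard, and Pérennes [3] on wavelength assignment. The graphs $K_3$ and $K_{2,3}$ are bad, and Araújo et al. [1] proved that GEL is NP-complete. Mehrabian, Mitsche, and Prałat [9] showed that good graphs on $n$ vertices have at most $\frac n2\log_2 n$ edges.

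The parameterized study of GEL was started by de Andrade et al. [5]. Their main algorithm solves it in time $2^{O(k^4\log k)}n^{O(1)}$, given $k$ vertices whose deletion leaves a star forest. They also handled treewidth combined with the number of labels or with the maximum degree. They asked whether GEL is FPT, or even in XP, by feedback vertex set or treewidth alone. They also left open the case of modulators to paths on at most four vertices.

**Our contribution and overview of techniques.** We determine exactly how far the star-forest theorem extends. Let $\mathcal F$ be any hereditary class, and parameterize by the size of a modulator to $\mathcal F$. Our main result (cf. Theorem 5.2) is the following dichotomy.

- If some path is not in $\mathcal F$, then Minimum GEL is FPT.
- If all paths are in $\mathcal F$, then GEL is NP-complete for parameter value six.

The hard instances have treewidth at most six and feedback vertex number at most five (cf. Theorem 3.1). Hence GEL is not in XP for either parameter, unless P = NP.

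The reduction uses a long path attached to a few vertices of large degree. A gel induces monotone maps between the orders of the edges around these vertices. The path composes these maps, and so evaluates words in a group acting on the real line.

The positive side rests on a lemma that duplicates a part of a graph without new labels (cf. Lemma 4.1). It yields an algorithm for treedepth $d$ whose parameter dependence is a tower of height $O(d)$, and this height is optimal unless P = NP (cf. Theorems 5.1 and 3.8).

We also answer further questions from [5].

- Modulators to components of bounded size admit polynomial kernels (cf. Theorem 4.2), which settles [5, Question 3].
- Star-forest modulators admit a cubic kernel and a $2^{O(k^2\log k)}$ algorithm (cf. Theorem 4.3).
- For good graphs, $c(G)$ is not bounded by any function of the treewidth and the maximum degree together (cf. Theorem 6.1). This answers [5, Questions 1 and 2] negatively.

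Our hardness result affects one bound stated in [5, Section 6.1], namely the time $c^{O(\mathrm{tw}^2)}n$ for deciding whether $c(G)\le c$. Taking $c=|E(G)|$ shows that this cannot hold uniformly in $c$, unless P = NP. The count there allows $8c^2$ values for each pair of vertices in a bag, whereas the table stores a separate set of path types for each of $c^2$ pairs of labels. Tractability by $\mathrm{tw}+c$ is not affected.

**Further research.** Graphs of treewidth two are easy (cf. Proposition 6.2). We do not settle treewidth three, four, or five, and we do not claim that the modulator size six is optimal.

**Relation to ordered groups and to metatheorems.** Our auxiliary problem on words is a form of the problem of extending a finite subset of a free group to a right order; see Colacito and Metcalfe [4]. Metcalfe and Santschi [10] proved that problem NP-complete. We include a short reduction because we need an additional property of its solutions.

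Depian et al. [6] recently gave an FPT algorithm by treedepth for properties expressible in Strict NP. Paths are short when the treedepth is bounded, so the bare tractability of GEL by treedepth should also follow from their theorem. Our direct argument also gives the tight tower height and the kernel of Theorem 4.2.

**Organization.** Section 2 contains the basic tools. Section 3 proves the hardness results, Section 4 gives the kernels, and Section 5 completes the dichotomy. Section 6 treats the number of labels and graphs of treewidth two.

## 2 Definitions and preliminary results

**Graphs and parameters.** Graphs are finite and simple. A class is *hereditary* if it is closed under induced subgraphs. A *modulator* to $\mathcal F$ is a vertex set $M$ with $G-M\in\mathcal F$. A *linear forest* is a disjoint union of paths.

An *elimination forest* of $G$ is a rooted forest on $V(G)$ in which every edge of $G$ joins a vertex to one of its ancestors. The *treedepth* of $G$ is the least height of such a forest, counted in vertices. We put $\mathrm{tow}(0)=1$ and $\mathrm{tow}(i+1)=2^{\mathrm{tow}(i)}$.

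**Labelings.** A gel remains a gel if we restrict it to a subgraph, negate all labels, or break ties. In particular, every good graph has an injective gel. A vertex $u$ *reaches* $v$ if there is an increasing path, possibly trivial, from $u$ to $v$. A path is *monotone* if it is increasing in at least one direction. Every path with two edges is monotone.

A *backtrack* in a walk is an edge traversed twice in a row. To *reduce* a walk is to delete backtracks until none is left; this keeps an increasing walk increasing. The next two observations are essentially in [9]. The second one describes gossiping without duplicate transmissions, as in [13].

**Observation 2.1.** *In a gel, every increasing walk without backtracks is a path. Hence two increasing walks from $u$ to $v$ reduce to the same path.*

*Proof.* Otherwise, a shortest nontrivial closed subwalk is a cycle $v_0\dots v_\ell v_0$. Then $v_0\dots v_\ell$ and $v_0v_\ell$ are distinct increasing paths. ∎

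Given an injective labeling, process the edges in increasing order. Initially, each vertex *knows* only itself. When $uv$ is processed, $u$ and $v$ both learn everything that either of them knows. Thus, at any time, $v$ knows exactly the vertices that reach it through processed edges.

**Observation 2.2.** *An injective labeling is good if and only if the ends of each edge know disjoint sets just before that edge is processed.*

*Proof.* Suppose that $u$ and $v$ both know $s$ before $uv$ is processed. Then there are two strictly increasing walks from $s$ to $v$, only one of which uses $uv$. By Observation 2.1, the labeling is not good.

Conversely, take two distinct increasing paths from $s$ to the same vertex and delete their common final segment. Both ends of the later of their last edges know $s$ before it is processed. ∎

**Links.** Let $u,v$ be distinct non-adjacent vertices of a graph $H$. Adding a *weak link* $\{u,v\}$ means adding one new vertex with neighborhood $\{u,v\}$. Adding a *strong link* means adding two such vertices. A pair receives at most one link.

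A labeling of $H$ *respects* a weak link if at most one of $u,v$ reaches the other. It respects a strong link if neither reaches the other. The next lemma uses extreme labels, as is done for the leaves of stars in [5].

**Lemma 2.3.** *Let $G$ be obtained from $H$ by adding links. The restriction to $H$ of a gel of $G$ respects all links. Conversely, every gel of $H$ that respects all links extends to a gel of $G$.*

*Proof.* The first statement holds because each added two-edge path is increasing in some direction.

For the converse, direct each added path from an end $u$ to an end $v$ that $u$ does not reach in $H$. Use opposite directions for the two paths of a strong link. Label the first edge $-N$ and the second edge $N$, where $N$ exceeds all absolute values of labels in $H$.

If the result is not good, some cycle is the union of two increasing paths with the same first and last vertices. This cycle contains a new vertex. Its edges labeled $N$ are consecutive, as are its edges labeled $-N$, and these two intervals meet at each new vertex.

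If the cycle has more than one new vertex, then it has exactly two, and the two intervals cover it. It is then the 4-cycle of a strong link, whose labels alternate, a contradiction. If it has one new vertex, on a path directed from $u$ to $v$, then the rest of the cycle is an increasing path from $u$ to $v$ in $H$. This is again a contradiction. ∎

Let $\lambda$ be an injective gel of $H$ and let $z\ne u$. Write $\alpha(z,u)$ for the first label of the increasing path from $z$ to $u$, or $-\infty$ if there is no such path. Write $\beta(z,u)$ for the last label of the increasing path from $u$ to $z$, or $+\infty$ if there is none.

**Lemma 2.4.** *We have $\alpha(z,u)\le\beta(z,u)$, with strict inequality if $zu\notin E(H)$. Attach a new leaf $s$ to $z$ by an edge with a new label $\tau$. Then a weak link $\{s,u\}$ is always respected, and a strong link $\{s,u\}$ is respected if and only if $\alpha(z,u)<\tau<\beta(z,u)$.*

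*Proof.* If $\beta<\alpha$, the two paths form a closed strictly increasing walk, contrary to Observation 2.1. If $\beta=\alpha$, they share their edge at $z$. Unless that edge is $zu$, deleting it from both paths again gives a nontrivial closed strictly increasing walk.

Finally, $s$ reaches $u$ exactly when $\tau<\alpha$, and $u$ reaches $s$ exactly when $\tau>\beta$. ∎

**Forcing a monotone path.** The following gadget is a variation on a bad graph from [1]; see also [5, Figure 1].

**Lemma 2.5.** *Let $abcdw$ be a 5-cycle such that each of the pairs $\{a,c\}$, $\{b,d\}$, $\{w,b\}$, $\{w,c\}$ has a common neighbor outside the cycle. In every injective gel $\lambda$, the path $abcd$ is monotone. If it is increasing from $a$ to $d$, then*
$$\lambda(ab)<\lambda(wa),\qquad \lambda(dw)<\lambda(cd),\qquad \lambda(dw)<\lambda(wa).$$

*Proof.* Each listed pair is joined by two monotone two-edge paths, and so by no further monotone path. Thus no three-edge path of the cycle other than $abcd$ is monotone. Ascents and descents cannot alternate around an odd cycle, so $abcd$ is monotone. The inequalities follow because $wabc$, $bcdw$, and $cdwa$ are not monotone. ∎

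## 3 NP-completeness of GEL at distance six from a linear forest

In this section we prove the following theorem, and then adapt the reduction to treedepth.

**Theorem 3.1.** *GEL is NP-complete on graphs that have both a modulator of size six to a linear forest and a feedback vertex set of size five. In particular, it is NP-complete on graphs of treewidth at most six and pathwidth at most seven.*

### 3.1 An auxiliary problem on words

A *word* over an alphabet $\Gamma$ is a sequence of symbols $g$ or $g^{-1}$ with $g\in\Gamma$. An *action* assigns to each letter $g$ an increasing bijection $t\mapsto t\cdot g$ of $\mathbb R$. Such bijections are continuous. We define $t\cdot W$ by applying the symbols of $W$ from left to right.

A finite set $\mathcal W$ of words is *solvable* if some action satisfies $0\cdot W<0$ for all $W\in\mathcal W$. Conjugating by a translation shows that any other base point may replace $0$.

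**Lemma 3.2.** *From a 3-SAT formula one can compute in polynomial time a set $\mathcal W$ of words over $\{g,h\}$ that is solvable if and only if the formula is satisfiable. In that case, some solution has the following property. When a word of $\mathcal W$ is applied to $0$, all visited points are smaller than $1$, and each occurrence of $h^{\pm1}$ takes a negative point to a negative point.*

*Proof.* We first use a large alphabet. Take a letter $a$ for each variable, and represent its positive and negative literals by $a$ and $a^{-1}$. For each clause $L_1\vee L_2\vee L_3$, take new letters $f_1,f_2,f_3$ and the three words $L_jf_jf_{j+1}^{-1}$, with indices modulo three. These words require
$$(0\cdot L_j)\cdot f_j<0\cdot f_{j+1}\qquad(j=1,2,3).\tag{1}$$

Given a solution, declare $a$ true if and only if $0\cdot a<0$. Then every literal $L$ with $0\cdot L<0$ is true. Each clause has such a literal, since otherwise (1) gives $0\cdot f_1<0\cdot f_2<0\cdot f_3<0\cdot f_1$.

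Conversely, take a satisfying assignment. Let true variables act as $t\mapsto t-1$ and false ones as $t\mapsto t+1$. In a clause, put $\mu_j=3$ if $L_j$ is true and $\mu_j=1$ otherwise. Then $\sum_j\mu_j(0\cdot L_j)<0$, so there are reals $\kappa_j$ with $\kappa_{j+1}-\kappa_j>\mu_j(0\cdot L_j)$ for all $j$. The maps $t\cdot f_j=\mu_jt+\kappa_j$ satisfy (1).

We pass to two letters by a classical conjugation trick. Enumerate the letters as $c_1,\dots,c_N$ and replace $c_i$ by $g^ihg^{-i}$. A solution of the new set clearly gives one of the old set.

Conversely, given a solution of the old set, fix an increasing bijection $\theta:\mathbb R\to(-\frac12,\frac12)$ with $\theta(0)=0$. Put
$$t\cdot g=t-1,\qquad (\theta(t)-i)\cdot h=\theta(t\cdot c_i)-i\quad(1\le i\le N),$$
and let $h$ fix all other points. Then $\theta(t)\cdot g^ihg^{-i}=\theta(t\cdot c_i)$. This is a solution with the additional property. ∎

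### 3.2 From words to graphs

A *system* consists of an alphabet $\Gamma$, a letter $o\in\Gamma$, a set $Z\subseteq\Gamma\setminus\{o\}$, and a possibly empty word $V_z$ for each $z\in\Gamma$. A *solution* is an action together with reals $(b_g)_{g\in\Gamma}$ such that:

- **(S1)** $b_o<b_z$ for all $z\in Z$;
- **(S2)** $b_z\cdot U<b_g$ whenever $z,g\in\Gamma$ and $Ug$ is a prefix of $V_z$.

Thus $V_z$ is run from the point $b_z$, and the symbol $g$ may only be applied below $b_g$. Inverse symbols are unrestricted. We now encode a system by a graph $G$.

**The tree.** Let $T$ consist of a path $x_1x_0ry_0$ and, for each $g\in\Gamma$, a leaf $y_g$ adjacent to $y_0$. The vertices of
$$X=\{x_0,x_1\}\qquad\text{and}\qquad Y=\{y_0\}\cup\{y_g:g\in\Gamma\}$$
are called *hubs*. Outside $T$, add a vertex $w$ adjacent to $x_1$ and $y_0$.

**The chains.** For each $z\in\Gamma$, add a path $p_0p_1\dots p_{4|V_z|+1}$, called the *chain* of $z$. Its first vertex is also denoted by $w_z$ and is made adjacent to $y_z$. In addition, each chain vertex is joined to one hub, called *its hub*, by an edge called its *spoke*.

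The hubs of $p_0,p_1$ are $x_0,y_0$. Each successive symbol of $V_z$ determines the next four hubs:
$$g\ \longmapsto\ x_0,\,y_g,\,x_1,\,y_0,\qquad\qquad g^{-1}\ \longmapsto\ x_1,\,y_g,\,x_0,\,y_0.$$
The hubs alternate between $X$ and $Y$, and the hubs of $p_i$ and $p_{i+2}$ are equal or adjacent in $T$. Let $H$ be the graph built so far.

**The links.** We obtain $G$ from $H$ by adding:

- the weak links $\{x_1,r\}$, $\{x_0,y_0\}$, $\{w,x_0\}$, $\{w,r\}$;
- for each $g\in\Gamma$, the weak links $\{r,y_g\}$, $\{w_g,r\}$, $\{x_1,y_g\}$;
- for each $z\in Z$, the strong link $\{w_o,y_z\}$.

**Lemma 3.3.** *The graph $G$ is good if and only if the system has a solution.*

*Proof.* Call a chain edge $p_ip_{i+1}$ *even* or *odd* according to the parity of $i$. A *valuation* $\nu$ assigns a real number to every chain vertex, and is injective on the vertices with hub in $X$ and on those with hub in $Y$.

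Consider a chain edge $pp'$, where $p$ has hub $x\in X$ and $p'$ has hub $y\in Y$. Its *type* is $(x,y)$, and its *point* is $(\nu(p),\nu(p'))$. The valuation is *valid* if the following hold.

- **(V1)** $\nu(w_o)<\nu(w_z)$ for all $z\in Z$.
- **(V2)** If an even edge of type $(x_0,y_g)$ has point $(s,t)$, then $s<\nu(w_g)$.
- **(V3)** If an even edge and an odd edge of the same type have points $(s,t)$ and $(s',t')$ respectively, then $s'>s$ or $t'<t$.

The next four claims show that both sides of the lemma are equivalent to the existence of a valid valuation.

**Claim 3.4.** *If $G$ is good, then there is a valid valuation.*

*Proof.* Let $\lambda$ be an injective gel of $G$. Lemma 2.5 applies to the cycles $x_1x_0ry_0w$ and $x_0ry_0y_gw_g$. The required common neighbors come from links, except for the pair $\{w_g,y_0\}$, where we use the vertex $p_1$ of the chain of $g$. All the resulting monotone paths contain $x_0ry_0$. After possibly negating $\lambda$, we therefore have, for every $g\in\Gamma$,
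$$\lambda(x_1x_0)<\lambda(x_0r)<\lambda(ry_0)<\lambda(y_0y_g),\tag{2}$$
$$\lambda(x_0r)<\lambda(w_gx_0),\qquad \lambda(y_gw_g)<\lambda(y_0y_g),\qquad \lambda(y_gw_g)<\lambda(w_gx_0).\tag{3}$$

Let $x\in X$ and $y\in Y$. By (2), the path of $T$ from $x$ to $y$ is increasing. The two hubs also have a common neighbor outside $T$, namely $w$, some $w_g$, or a link vertex. The two-edge path through it must therefore be increasing from $y$ to $x$.

Consequently, for a chain edge $pp'$ of type $(x,y)$, the path $xpp'y$ is not monotone. So each chain edge is either *high*, with a label greater than those of the spokes at both its ends, or *low*, with a label smaller than both.

Fix the chain of $z$, and let $t_i$ be the label of the spoke of $p_i$. We show by induction on even $i$ that $p_ip_{i+1}$ is high and $t_i>\lambda(x_1x_0)$. Along the way, we show that all odd edges are low.

For $i=0$, the inequality follows from (2) and (3). The path $p_0y_zy_0$ is increasing by (3), so $p_0p_1y_0$ is not. Hence $p_0p_1$ is high.

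Assume the statement for $i$, and let $x,y,x',y'$ be the hubs of $p_i,\dots,p_{i+3}$.

1. The path $x'xp_ip_{i+1}$ is increasing, where the first edge is omitted if $x'=x$. Hence $x'p_{i+2}p_{i+1}$ is not increasing, and $p_{i+1}p_{i+2}$ is low.
2. The path $p_{i+2}p_{i+1}y$ is therefore increasing. If $t_{i+2}<\lambda(x_1x_0)$, then $p_{i+2}$ would also reach $y$ through its spoke and $T$. Hence $t_{i+2}>\lambda(x_1x_0)$.
3. Since $xp_ip_{i+1}$ is increasing, $x$ cannot also reach $p_{i+1}$ through $T$ and the spoke $yp_{i+1}$. So $t_{i+1}$ is smaller than the last label on the path of $T$ from $x$ to $y$. By (2), that label is at most $\lambda(yy')$ if $y\ne y'$.
4. Thus $p_{i+2}p_{i+1}yy'$ is increasing, where the last edge is omitted if $y=y'$. Hence $p_{i+2}p_{i+3}y'$ is not increasing, and $p_{i+2}p_{i+3}$ is high.

This completes the induction. On every chain, put $\nu(p_i)=(-1)^it_i$.

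If (V1) fails, then $y_zw_zx_0w_o$ is increasing, contrary to Lemma 2.3. If (V2) fails for an even edge, then by (3) both its ends know $y_g$ before it is processed.

Finally, suppose that (V3) fails for an even edge $pp'$ and an odd edge $qq'$, where $p,q$ have hub $x$ and $p',q'$ have hub $y$. The spokes of $q$ and $q'$ are no later than those of $p$ and $p'$, respectively. Since $qq'$ is low, both $p$ and $p'$ know $q$ once their spokes have been processed. This happens before the high edge $pp'$ is processed.

The last two cases contradict Observation 2.2. ◁

**Claim 3.5.** *If there is a valid valuation, then $G$ is good.*

*Proof.* Order the edges of $H$ in five phases.

1. The odd chain edges, the edges $w_gy_g$, and $wy_0$.
2. The edge $x_1x_0$, then $x_0r$.
3. The spokes to $X$ by increasing value of $\nu$, the spokes to $Y$ by decreasing value of $\nu$, and then $wx_1$.
4. The edge $ry_0$, then the edges $y_0y_g$, with $y_0y_o$ last.
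5. The even chain edges.

We verify the condition of Observation 2.2. The edges of Phase 1 form a matching. Call its pairs, and the single vertices that it misses, *cells*. From then on, every vertex knows a union of cells. After Phase 2, $x_1$ knows $\{x_0,x_1\}$, while $x_0$ and $r$ know $\{x_0,x_1,r\}$.

In Phase 3, each vertex outside $T$ is involved exactly once, and at that moment it knows only its own cell. The hub at the other end does not yet know this cell. Indeed, the other member of the cell, if any, is either a different hub or is joined to a different hub in this phase.

After Phase 3, every cell is known to at most one vertex of $Y\cup\{r\}$. Hence Phase 4 also merges disjoint sets.

The edges of Phase 5 form a matching. Consider one of them, say $pp'$ of type $(x,y)$. Just before it is processed:

- $p$ knows a subset of $\{x_0,x_1,r\}$, and the cells of the chain vertices $q$ with hub $x$ and $\nu(q)\le\nu(p)$;
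- $p'$ knows the cell of $y$, and the cells of the chain vertices $q'$ with hub $y$ and $\nu(q')\ge\nu(p')$.

A common cell would be either an odd edge violating (V3), or the cell $\{w_g,y_g\}$ with $(x,y)=(x_0,y_g)$, violating (V2). Thus we have a gel of $H$.

It remains to check the links. At the end of the process:

- $x_0$ knows neither $y_0$ nor $w$;
- $x_1$ and $w$ know neither $r$ nor any $y_g$;
- $r$ knows no $y_g$ and no $w_g$.

So all weak links are respected. For $z\in Z$, the vertex $w_o$ does not know $y_z$ by (V1). Also, $y_z$ does not know $w_o$, because $y_0y_o$ is last in Phase 4. By Lemma 2.3, $G$ is good. ◁

**Claim 3.6.** *If there is a valid valuation, then the system has a solution.*

*Proof.* Fix a type $(x,y)$. We first find an increasing bijection $\phi_{xy}$ of $\mathbb R$ such that $t>\phi_{xy}(s)$ for the points $(s,t)$ of even edges of this type, and $t<\phi_{xy}(s)$ for those of odd edges.

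At each occurring first coordinate $s$, take the largest $t'$ among the odd points $(s',t')$ with $s'\le s$. If there is no such point, take a fixed number below all second coordinates. This function is non-decreasing and lies weakly above the odd points. By (V3), it lies strictly below the even points. Add $j\varepsilon$ at the $j$-th smallest first coordinate, for a small $\varepsilon>0$, and extend piecewise linearly to obtain $\phi_{xy}$.

For a chain edge $p_ip_{i+1}$ of type $(x,y)$, we now have
$$\nu(p_{i+1})>\begin{cases}\phi_{xy}(\nu(p_i))&\text{if $i$ is even},\\ \phi_{xy}^{-1}(\nu(p_i))&\text{if $i$ is odd}.\end{cases}\tag{4}$$
Write $\phi=\phi_{x_0y_0}$, and define
$$b_g=\nu(w_g),\qquad t\cdot g=\bigl(\phi^{-1}\circ\phi_{x_1y_0}\circ\phi_{x_1y_g}^{-1}\circ\phi_{x_0y_g}\bigr)(t).$$

The four maps in (4) that correspond to a symbol $g^{\pm1}$ compose to the map $\phi(t)\mapsto\phi(t\cdot g^{\pm1})$. By induction, the prefix $U$ of $V_z$ of length $j$ satisfies
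$$\nu(p_{4j+1})>\phi(b_z\cdot U).$$
If the next symbol is $g$, then (4) and (V2) give $b_z\cdot U<\nu(p_{4j+2})<b_g$. This is (S2), and (S1) is (V1). ◁

**Claim 3.7.** *If the system has a solution, then there is a valid valuation.*

*Proof.* Put $\phi_{x_0y_g}(t)=t\cdot g$ for $g\in\Gamma$, and let all other maps $\phi_{xy}$ be the identity. Start the chain of $z$ with $\nu(p_0)=b_z$, and define the subsequent values by equality in (4).

The even edges of type $(x_0,y_g)$ on this chain correspond to the prefixes $Ug$ of $V_z$, and their first coordinates are $b_z\cdot U$. Thus (V1) and (V2) hold.

These are finitely many strict inequalities, and all maps are continuous. We can therefore slightly increase the values, successively along each chain, so that they become distinct and satisfy (4), while (V1) and (V2) remain true. Condition (V3) follows, since $s'\le s$ implies $t'<\phi_{xy}(s')\le\phi_{xy}(s)<t$. ◁

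This completes the proof of Lemma 3.3. ∎

### 3.3 Proof of Theorem 3.1

Membership in NP follows from Observation 2.2. Let $\mathcal W=\{W_1,\dots,W_m\}$ be given by Lemma 3.2. Consider the system with $\Gamma=\{g,h\}$, $o=h$, $Z=\emptyset$, an empty word $V_g$, and
$$V_h=(W_1\,h\,h^{-1}\,W_1^{-1})\cdots(W_m\,h\,h^{-1}\,W_m^{-1}).$$
No cancellations are performed in this word.

Each parenthesized factor acts as the identity. Hence (S2) implies $b_h\cdot W_i<b_h$ for all $i$, so a solution of the system makes $\mathcal W$ solvable.

Conversely, take the solution provided by Lemma 3.2, and put $b_h=0$ and $b_g=1$. Condition (S2) holds along $W_i$ and $W_i^{-1}$ by the additional property in that lemma. It holds at the middle symbol $h$ because $0\cdot W_i<0$. By Lemma 3.3, $G$ is good if and only if the formula is satisfiable.

The tree $T$ has six vertices. The components of $G-V(T)$ are:

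- the two chains, each extended at its first vertex by one link vertex;
- a three-vertex path with center $w$;
- isolated link vertices.

They form a linear forest. The vertex $r$ has at most one neighbor in each component, so the five hubs form a feedback vertex set. Adding the deleted vertices to every bag of a width-one decomposition gives the bounds on treewidth and pathwidth. ∎

### 3.4 Hardness for very small treedepth

We now replace the long chain by many short ones. The recursive addressing below is in the spirit of the non-elementary lower bounds of Frick and Grohe [7].

**Theorem 3.8.** *There is a polynomial-time reduction from 3-SAT to GEL that maps formulas of size $n$ to graphs of treedepth $O(\log^*n)$. Moreover, unless P = NP:*

1. *GEL cannot be solved in time $\mathrm{tow}(o(d))\,|V(G)|^{O(1)}$ on graphs of treedepth $d$;*
2. *for some constant $d_0$, GEL has no polynomial kernel by the size of a given modulator to graphs of treedepth at most $d_0$.*

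*Proof.* Call a finite family of words $U_1,U_2,\dots$ *separating* if, for every $R>0$, some action makes the intervals $(-R,R)\cdot U_i$ pairwise disjoint. A family of distinct letters is separating, by using translations. So is a family of distinct words of equal length over two letters without inverses, by using the maps $t\mapsto(t\pm R)/2$.

**Splitting words.** To *split* a word $W=s_1\cdots s_\ell$, take a new letter $\eta$ and a separating family of at least $\ell-1$ words over other new letters. Put $Q_i=U_i\eta U_i^{-1}$ for $0<i<\ell$, and let $Q_0$ and $Q_\ell$ be empty. Replace $W$ by the words
$$Q_{i-1}\,s_i\,Q_i^{-1}\qquad(1\le i\le\ell).$$
Several words may be split at once. Each has its own letter $\eta$, and any two of their families are identical or use disjoint alphabets.

Splitting preserves solvability. The product of the new words acts as $W$, so if they all move $0$ down, then so does $W$.

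Conversely, suppose that $0\cdot W<0$. By continuity, there are reals $q_0,\dots,q_\ell$ with $q_0=q_\ell=0$ and $q_{i-1}\cdot s_i<q_i$. Choose $R$ greater than all $|q_i|$, over all words being split, and make the intervals $(-R,R)\cdot U_i$ disjoint. Let $\eta$ preserve each of these intervals and send $0\cdot U_i$ to $q_i\cdot U_i$. Then $0\cdot Q_i=q_i$, so all the new words move $0$ down.

**Recursion.** Start from the set of Lemma 3.2. In each round, split every word of length $\ell\ge24$, using a binary family over two letters private to that word. This introduces three letters per split word. The new words have length at most $4\lceil\log_2\ell\rceil+3<\ell$.

After $O(\log^*n)$ rounds, all words have length at most 23. The final set $\mathcal W'$ has polynomial size, since each round after the first multiplies the number of words by $O(\log n)$.

**The graph.** Add a letter $o$ and a set of letters $Z=\{z_W:W\in\mathcal W'\}$. Put $V_{z_W}=Wo$, and let all other words of the system be empty. A solution of this system satisfies
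$$b_o\cdot W<b_{z_W}\cdot W<b_o,$$
so it makes $\mathcal W'$ solvable. Conversely, a solution of $\mathcal W'$ gives one of the system: let the new letters act trivially, and take $b_o=0$, all $b_{z_W}$ small and positive, and all other $b_g$ large.

Let $G$ be the graph of this system. Delete $x_0,x_1,r,y_0,w$ and the four link vertices that do not depend on a letter. The rest consists of one *piece* of bounded size for each letter $g$, formed by $y_g$, its chain, and its link vertices. Distinct pieces are adjacent only if one belongs to some $z_W$ and the other to a letter of $Wo$.

The splitting process defines a forest of words of height $O(\log^*n)$. Each letter of a final word is one of the two original letters, or was introduced when an ancestor of that word was split. Place the piece of $z_W$ at the leaf $W$, and the piece of each introduced letter at the word whose splitting introduced it. Place the remaining $O(1)$ vertices of $G$ at a new common root. Replacing each node by a path on the vertices placed there gives an elimination forest of height $O(\log^*n)$.

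**Consequences.** Item 1 follows because $\mathrm{tow}(o(\log^*n))\le n$ for large $n$.

For item 2, stop after two rounds, when all words have length at most $k=O(\log\log n)$. Split all words once more, using one shared family of $k$ distinct letters. The resulting words have length at most seven. Deleting the pieces of the shared letters removes $O(k)$ vertices and, by the argument above, leaves a graph of constant treedepth. A polynomial kernel followed by exhaustive search would solve 3-SAT in time $n^{O(1)}+2^{k^{O(1)}}=n^{O(1)}$. ∎

## 4 A reduction rule and polynomial kernels

Two disjoint vertex sets $C,C'$ are *twins* if there is no edge between them and some isomorphism $G[C]\to G[C']$ preserves the neighbors of every vertex outside $C\cup C'$. In particular, $N(C)=N(C')$.

**Rule 1.** *Let $C_1,\dots,C_q$ be pairwise twins and let $s=|N(C_1)|$. If $q\ge s(s-1)+2$, delete $C_q$.*

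**Lemma 4.1.** *Rule 1 does not change $c(G)$.*

*Proof.* Let $\lambda$ be a gel of $G-C_q$, not necessarily injective. We extend it to $G$ without new labels.

Call $C_i$ *silent* if no increasing path with at least two edges has both ends in $N(C_i)$ and all inner vertices in $C_i$. Each ordered pair of distinct vertices of $N(C_1)$ is joined by at most one increasing path. Hence some $C=C_i$ with $i<q$ is silent.

Copy the labels of the edges incident with $C$ to those incident with $C'=C_q$. The resulting labeling is good on both $G-C$ and $G-C'$. No increasing path can enter and later leave $C$, and the same holds for $C'$.

Suppose that $P\ne Q$ are increasing paths with the same first and last vertices. If neither of these two vertices is in $C'$, both paths lie in $G-C'$, which is impossible. The same holds for $C$. By symmetry, we may assume that the paths start in $C$ and end in $C'$. Each consists of a segment in $C$, a nonempty segment outside $C\cup C'$, and a segment in $C'$.

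Fold $C'$ onto $C$. The images of $P$ and $Q$ are distinct increasing walks in $G-C'$. By Observation 2.1, they reduce to the same path $R$.

An image can have a backtrack only by leaving $C$ and returning immediately along the same edge. In that case its reduction lies in $C$. Otherwise it is already reduced and leaves $C$. Since the images are distinct and have the same reduction, both have a backtrack. Write them as
$$A\,e\,e\,B\qquad\text{and}\qquad A'ff\,B',$$
where $A,B,A',B'$ are increasing paths in $C$, and the edges $e=vx$ and $f=uy$ leave $C$ at $v$ and $u$. If $e=f$, uniqueness of increasing paths gives $A=A'$ and $B=B'$. So $e\ne f$, and we may assume that $\lambda(e)\le\lambda(f)$.

The labels on $A$ are at most $\lambda(e)$, and those on $B$ are at least $\lambda(e)$. Thus every edge canceled when reducing $AB$ has label $\lambda(e)$. It follows that $R$ has a vertex $a$ with two properties:

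- the labels of $R$ before $a$ are at most $\lambda(e)$, and those after $a$ are at least $\lambda(e)$;
- $a$ is joined to $v$ by a possibly trivial path in $C$ with all labels equal to $\lambda(e)$.

Let $a'$ be the corresponding vertex for $f$ and $u$. The segment of $R$ from $a$ to $a'$ is increasing, with labels in $[\lambda(e),\lambda(f)]$. This is immediate unless $a'$ strictly precedes $a$. In that case its labels are at least $\lambda(f)$ and at most $\lambda(e)$, so they all equal $\lambda(e)=\lambda(f)$.

We obtain an increasing walk from $v$ to $u$ in $C$ with labels in $[\lambda(e),\lambda(f)]$. Reduce it, and add $e$ at the start and $f$ at the end. As $e\ne f$, the result has no backtrack. By Observation 2.1 it is an increasing path through $C$, which contradicts the silence of $C$. ∎

**Rich vertices.** We use a counting argument from [5]. Let $M$ be a set of $k$ vertices. We may reject $G$ if it contains $K_3$ or $K_{2,3}$. Otherwise,
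$$\sum_{v\notin M}\binom{|N(v)\cap M|}{2}\le2\binom k2.$$
Call $v\notin M$ *rich* if it has at least two neighbors in $M$. There are at most $k^2$ rich vertices, and at most $2k^2$ edges join them to $M$.

**Theorem 4.2.** *Fix $d\ge2$. Given a set $M$ of $k$ vertices such that every component of $G-M$ has at most $d$ vertices, one can compute in polynomial time a graph $G'$ with $O(k^d)$ vertices and $c(G')=c(G)$.*

*Proof.* At most $k^2$ components contain a rich vertex. Any other component is described by a graph on at most $d$ vertices, together with at most one neighbor in $M$ for each vertex. There are $O(k^d)$ descriptions. Components with the same description are twins with at most $d$ neighbors, so Rule 1 leaves at most $d^2$ of them. ∎

Stars may be large, so they need a separate argument. It builds on the interval constraints observed at the end of [5, Section 5].

**Theorem 4.3.** *Given a star-forest modulator $M$ of size $k$, GEL has a kernel with $O(k^3)$ vertices and edges, and can be solved in time $2^{O(k^2\log k)}+n^{O(1)}$.*

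*Proof.* Fix a center in each star. Delete the leaves with no neighbor in $M$, which lie on no cycle. Every remaining leaf that is not rich has degree two. Let $H$ be obtained by deleting these leaves as well. Then $G$ arises from $H$ by adding links between centers and vertices of $M$.

Let $H_0$ be the subgraph of $H$ induced by $M$, the rich vertices, and the centers of the stars containing a rich vertex. It has $O(k^2)$ vertices and edges. Every other vertex $s$ of $H$ is isolated, or is a leaf attached to some $z\in M$. Links at isolated vertices are always respected.

Call $(z,u,u')\in M^3$ *active* if some such leaf $s$ attached to $z$ has strong links to $u$ and to $u'$, where $u=u'$ is allowed. By Lemma 2.4, the label of $sz$ only has to lie in the open intervals $(\alpha(z,u),\beta(z,u))$ given by the strong links at $s$. This is possible exactly when every left endpoint is smaller than every right endpoint. The choices for different leaves are independent.

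By Lemma 2.3, $G$ is therefore good if and only if $H_0$ has an injective gel that respects the links between its own vertices and satisfies
$$\alpha(z,u)<\beta(z,u')\qquad\text{for all active triples }(z,u,u').$$
This can be tested by trying the $2^{O(k^2\log k)}$ orders of $E(H_0)$.

For the kernel, keep $H_0$ and its link vertices, of which there are at most $2k$ per center. For each active triple, also keep one witness $s$ and the at most four corresponding link vertices. The resulting subgraph has $O(k^3)$ vertices and edges. It has the same $H_0$, the same links on $H_0$, and the same active triples, so it is equivalent to $G$. ∎

## 5 FPT algorithm by treedepth and the dichotomy

We combine Rule 1 with the standard pruning of elimination forests; see [11].

**Theorem 5.1.** *Minimum GEL can be solved in time $\mathrm{tow}(O(d))\,n^{O(1)}$ on $n$-vertex graphs of treedepth $d$.*

*Proof.* Compute an elimination forest of height $d$ in time $2^{O(d^2)}n$, using [12]. Mark each vertex with the set of depths of the ancestors adjacent to it, and regard the roots as siblings. Sibling subtrees that are isomorphic as marked rooted trees are twins with fewer than $d$ neighbors. Isomorphism of marked trees can be tested in polynomial time.

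Working upwards, apply Rule 1 until each isomorphism type occurs at most $d^2$ times among any set of siblings. The number $N_i$ of possible types of height at most $i$ then satisfies
$$N_1\le2^d,\qquad N_{i+1}\le2^d(d^2+1)^{N_i}.$$
The remaining graph has at most $(d^2N_d+1)^d\le\mathrm{tow}(O(d))$ vertices. By Lemma 4.1, it has the same value of $c$. If it has $m$ edges, we find this value by trying all labelings with values in $\{1,\dots,m\}$. ∎

We also need the theorem of Galvin, Rival, and Sands [8] (see also [2]). It states that, for all $t$ and $q$, there is an integer $N$ such that every graph containing a path on $N$ vertices contains an induced path on $t$ vertices or a $K_{q,q}$ subgraph.

**Theorem 5.2.** *Let $\mathcal F$ be a hereditary class of graphs.*

1. *If some path is not in $\mathcal F$, then Minimum GEL is FPT parameterized by the minimum size of a modulator to $\mathcal F$. The modulator need not be given.*
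2. *Otherwise, GEL is NP-complete on graphs given with a modulator to $\mathcal F$ of size six.*

*Proof.* Suppose that the path on $t$ vertices is not in $\mathcal F$, and let $N$ be as above for $q=3$. If $G$ contains $K_{2,3}$, it is bad. Otherwise, let $M$ be a minimum modulator. The graph $G-M$ has no induced path on $t$ vertices, and hence no path on $N$ vertices. A depth-first search forest shows that its treedepth is less than $N$. Thus $G$ has treedepth less than $|M|+N$, and Theorem 5.1 applies.

If $\mathcal F$ contains all paths, then by heredity it contains all linear forests, and Theorem 3.1 applies. ∎

## 6 Number of labels and graphs of treewidth two

**Theorem 6.1.** *For every $n\ge3$, there is a good graph $G$ with at most $5n$ vertices, maximum degree at most eight, treewidth at most four, and $c(G)\ge n$.*

*Proof.* Let $H$ consist of a path $v_0\dots v_n$ and, for $0\le i\le n-3$, a vertex $w_i$ adjacent to $v_i$ and $v_{i+3}$. Obtain $G$ by adding all weak links of the forms
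$$\{v_i,v_{i+2}\},\qquad\{w_i,v_{i+1}\},\qquad\{w_i,v_{i+2}\}.$$
There are $5n-6$ vertices, each of degree at most eight. The bags $\{v_i,\dots,v_{i+3},w_i\}$, with a pendant bag for each link, form a tree decomposition of width four.

To see that $G$ is good, process first the edges $w_iv_{i+3}$, then the path from $v_0$ to $v_n$, and finally the edges $w_iv_i$. Put $J_j=\{v_j,w_{j-3}\}$, omitting vertices that do not exist.

In the second phase, the edge $v_jv_{j+1}$ merges $J_0\cup\dots\cup J_j$ with $J_{j+1}$. In the third phase, $w_jv_j$ merges $J_0\cup\dots\cup J_{j+1}$ with $J_{j+3}$. By Observation 2.2, this is a gel of $H$. Neither $v_j$ nor $w_j$ ever knows $J_{j+2}=\{v_{j+2},w_{j-1}\}$. Hence all links are respected, and Lemma 2.3 applies.

Now take any gel of $G$. By Lemma 2.5, the path $v_0\dots v_n$ is monotone after ties are broken, and so it was monotone before. Two consecutive edges of this path cannot have equal labels. They would form a path increasing in both directions, and the link between its ends would not be respected. Hence the path has $n$ distinct labels. ∎

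We end by showing that GEL is polynomial for treewidth two. This extends the result of [1] that triangle-free outerplanar graphs are good.

**Proposition 6.2.** *A graph of treewidth at most two is good if and only if it contains neither $K_3$ nor $K_{2,3}$ as a subgraph.*

*Proof.* The condition is necessary. Suppose that $G$ is a bad graph of treewidth at most two with neither subgraph, and with as few vertices as possible. Its minimum degree is at least two.

No two vertices $s,v$ of degree two are adjacent. Otherwise, $v$ would be a weak link at the leaf $s$ of $G-v$, and $G$ would be good by Lemmas 2.3 and 2.4. Thus $G$ is obtained by adding links to the subgraph $H$ induced by its vertices of degree at least three.

Replacing each link by an edge gives a minor of $G$, which has a vertex $s$ of degree at most two. As $s$ has degree at least three in $G$, it has a strong link $\{s,u\}$. By minimality and Lemma 2.3, $H-s$ has an injective gel respecting all links that avoid $s$.

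If $s$ is isolated in $H$, the links at $s$ are respected as well. Otherwise, $s$ has exactly one neighbor $z$ in $H$ and no other link. We have $zu\notin E(H)$, since $s$ and $u$ cannot have three common neighbors. By Lemma 2.4, some label for $sz$ respects the strong link. In both cases Lemma 2.3 shows that $G$ is good, a contradiction. ∎
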